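\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[bbgreekl]{mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Prism}{\mathbbl{\Delta}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sW}{{}^{s}W}
\newcommand{\hW}{\widehat W}
\newcommand{\WW}{\mathbb W}
\newcommand{\Gbar}{\overline{\mathbb G}_a}
\newcommand{\D}{\mathcal D}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\Df}{\mathscr D}
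\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\fib}{fib}

\title{Prismatic crystals without nilpotence via sheared charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu showed that quasi-coherent complexes on the prismatization of a ramified cyclotomic ring are those complete modules over an Ore extension that satisfy a nilpotence condition. We remove the nilpotence condition, together with the restrictions on the field and on $p$. For the ring of integers of any $p$-adic field, and more generally for a framed regular $p$-adic formal scheme $X$, we construct a Noetherian ring with $\dim X$ differential operators whose complete modules are exactly the quasi-coherent complexes on the sheared prismatization of $X$. Prismatic crystals form the full subcategory of nilpotent modules. For cyclotomic rings we obtain explicit Ore extensions, also in the excluded case at $p=2$, and we find the stack that accounts for all complete modules over Liu's ring. Among local complete intersections, regularity is necessary.
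\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic zero whose residue field $k$ is perfect of characteristic $p$.

Drinfeld \cite{Dr1} and Bhatt--Lurie \cite{BL1,BL2} attach to a quasi-syntomic $p$-adic formal scheme $X$ a stack $X^{\Prism}$ whose quasi-coherent complexes are the prismatic crystals on $X$. It is the union of the thickenings $X_n^{\Prism}$ of the Hodge--Tate divisor $X_1^{\Prism}$. For $X=\Spf(\mathcal O_K)$, complexes on this divisor are described by a Sen operator \cite{BL1,AHL}.

For $X=\Spf(W(k)[\zeta_{p^{\alpha+1}}])$, Liu describes complexes on the whole stack, extending the work of Gros--Le Stum--Quir\'os \cite{GLQ2} on vector bundles for $\alpha=0$. Put $A=W(k)[[q-1]]$, $E=[p]_{q^{p^\alpha}}$ and $\gamma(q)=q^{1+p^{\alpha+1}}$. Let $\mathscr L=A[\partial_L]$ be the Ore extension for the $\gamma$-derivation $(\gamma-1)/(q(q^{p^\alpha}-1))$. The main theorem of \cite{Liu} says that, if $p>2$ or $\alpha>0$, pullback to $A$ gives a fully faithful functor
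\begin{equation}\label{eq:liu}
\D(X_n^{\Prism})\longrightarrow \D(\mathscr L/E^n).
\end{equation}
Its image consists of the complete modules $M$ such that $\partial_L$ is locally nilpotent on $H^*(M\otimes^{\mathbb L}k)$.

This has three restrictions: the field is cyclotomic, $(p,\alpha)\ne(2,0)$, and only nilpotent modules receive a geometric meaning. We remove all three, and the last is our main concern. Nilpotent modules see only a completion of the ring of operators, so a description of them does not provide a ring that is polynomial in the operators and whose whole module category is attached to $X$.

The stack we use is the \emph{sheared prismatization} $\pi\colon X^{\sh}\to X^{\Prism}$. It is obtained by replacing the Witt vectors with the sheared Witt vectors of Drinfeld and Lau (Definition~\ref{def:sh}). The definition, and the idea that it should eliminate nilpotence conditions, are due to Bhatt, Kanaev, Mathew, Vologodsky and Zhang; see the announcements in \cite{BMV,Bh,Dr2}.

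\begin{notation}\label{not:K}
Let $P=W(k)[[u]]$. If $K$ is absolutely ramified, let $E$ be the Eisenstein polynomial of a uniformizer and $\varphi(u)=u^p$. Otherwise let $E=u$ and $\varphi(u)=u^p-p$. Thus $P/E=\mathcal O_K$. Put $d=\varphi(E)$, $J=(p,d)$ and $\bar P=P/J$. For a complex $M$ over $P/d^n$ write $\bar M=\bar P\otimes^{\mathbb L}_{P/d^n}M$. We write $\hD$ for the category of derived $J$-complete complexes of left modules.
\end{notation}

\begin{theorem}[Complexes on the sheared prismatization of $\mathcal O_K$]\label{thm:K}
Let $X=\Spf(\mathcal O_K)$, with $p$ and $K$ arbitrary. There is a Noetherian ring
\[
\Df=\Big\{\sum_{i\ge0}c_i\nabla^i : c_i\in P,\ c_i\to0\Big\},\qquad d\Df=\Df d,\qquad \nabla u-u\nabla\equiv1 \pmod{J\Df},
\]
such that the following holds for all $1\le n\le\infty$.
\begin{enumerate}
\item There is an equivalence $\beta_n\colon\D(X_n^{\sh})\simeq\hD(\Df/d^n)$. If $M=\beta_n(\mathcal E)$, then $R\Gamma(X_n^{\sh},\mathcal E)\simeq\fib(\nabla\colon M\to M)$.
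\item The functor $\beta_n\pi^*\colon\D(X_n^{\Prism})\to\hD(\Df/d^n)$ is fully faithful. Its image consists of those $M$ for which $\nabla$ (if $K$ is ramified), or $\nabla^{p^2}-\nabla^p$ (if $K$ is unramified), is locally nilpotent on $H^*(\bar M)$.
\end{enumerate}
\end{theorem}

In Liu's setting the ring can be given by one explicit relation.

\begin{theorem}[Cyclotomic rings]\label{thm:cyc}
Let $X=\Spf(W(k)[\zeta_{p^{\alpha+1}}])$ and $1\le n\le\infty$.
\begin{enumerate}
\item Suppose $p>2$ or $\alpha>0$. Let $A[\partial]$ be the Ore extension with $\partial q=q^{1+p^{\alpha+1}}\partial+1$, and let $d=[p]_{q^{p^{\alpha+1}}}$. Then $\D(X_n^{\sh})\simeq\hD(A[\partial]/d^n)$. The subcategory $\D(X_n^{\Prism})$ is cut out by local nilpotence of $\partial$ on $H^*(\bar M)$.
\item Under the same assumption, $\mu_p$ acts on $X^{\sh}$ over $X^{\Prism}$, and the $q$-prism chart factors as $\Spf(A)\to[X^{\sh}/\mu_p]\to X^{\Prism}$. Pullback to $A$ is an equivalence
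\[
\D([X_n^{\sh}/\mu_p])\simeq\hD(\mathscr L/E^n).
\]
\item Suppose $p=2$ and $\alpha=0$. Let $P[\partial]$ be the Ore extension with $\partial u=(u^3-3u)\partial+1$, and let $d=u^2-2$. Then $\D(X_n^{\sh})\simeq\hD(P[\partial]/d^n)$. The subcategory $\D(X_n^{\Prism})$ is cut out by local nilpotence of $\partial^4-\partial^2$ on $H^*(\bar M)$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Part (2) extends the embedding \eqref{eq:liu} to an equivalence onto all complete modules. One passes from (2) to (1) by Frobenius pullback, as in the Cartier transform of \cite{GLQ1}.
\item There are non-nilpotent objects already in rank one. In (1), take $M=A\cdot\mathbf e$ with $\partial\mathbf e=(q-1)^{p-1}\mathbf e$. Then $\partial^p=-1$ on $M/(p,(q-1)^p)$.
\item For general $K$, the commutator $\nabla u-u\nabla$ is a convergent series in $\nabla$, determined by the equations \eqref{eq:Z} and \eqref{eq:comp}. We do not prove that $\Df$ can always be replaced by an Ore extension.
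\end{itemize}
\end{remark}

Both theorems follow from a result in arbitrary dimension.

\begin{definition}\label{def:frame}
A \emph{framing} of $X$ consists of an \'etale $W(k)[T_1,\dots,T_m]$-algebra $P_1$, an element $E\in P_1$, and a Frobenius lift $\varphi$ on the $(p,E)$-adic completion $P$ of $P_1$. We require that $(p,E)$ is a regular sequence in $P$, that $\delta(E)=(\varphi(E)-E^p)/p$ is a unit, and that $X=\Spf(P/E)$. Define $d$, $J$, $\bar P$ and $\bar M$ as in Notation~\ref{not:K}.
\end{definition}

The $p$-adic completion of any regular flat $W(k)$-scheme of finite type is locally framed (Lemma~\ref{lem:frame}). This includes smooth and regular semistable schemes over every $\mathcal O_K$.

\begin{theorem}[Regular formal schemes]\label{thm:reg}
Let $X$ be framed. There are a Noetherian ring $\Df\supset P$ with $d\Df=\Df d$, elements $\nabla_1,\dots,\nabla_m\in\Df$, and central elements $\psi_1,\dots,\psi_m\in\Df/J\Df$ with the following properties.
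\begin{enumerate}
\item $\Df$ is the $J$-adic completion of the free left $P$-module on the monomials $\nabla_1^{I_1}\cdots\nabla_m^{I_m}$. For $f\in P$ we have $\nabla_if-f\nabla_i\equiv\partial f/\partial T_i$ modulo $J\Df$.
\item For $1\le n\le\infty$ there is an equivalence $\beta_n\colon\D(X_n^{\sh})\simeq\hD(\Df/d^n)$.
\item The functor $\beta_n\pi^*$ is fully faithful on $\D(X_n^{\Prism})$. Its image consists of those $M$ for which every $\psi_i$ is locally nilpotent on $H^*(\bar M)$.
\end{enumerate}
\end{theorem}

In particular, the category of all complete $\Df$-modules is independent of the framing and functorial in $X$, for every $p$. This is an absolute counterpart of the coordinate independence of $q$-connections conjectured by Scholze \cite{Sch}. Note also that $P$ is regular. The descriptions of crystals in \cite{Liu}, and of relative crystals in \cite{Ts}, use a prismatic envelope unless $X$ is smooth over the base, and they keep the nilpotence condition. They do apply to singular complete intersections. The next result shows that Theorem~\ref{thm:reg}(3) cannot.

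\begin{theorem}[Regularity is necessary]\label{thm:sharp}
Let $Y$ be the $p$-adic completion of a flat local complete intersection of finite type over $W(k)$. If $Y$ is regular, then $\pi^*\colon\D(Y^{\Prism})\to\D(Y^{\sh})$ is fully faithful. Otherwise $\pi^*$ kills a nonzero object.
\end{theorem}

Here is the idea of the proof of Theorem~\ref{thm:reg}. After composition with Frobenius, the chart of the prism $(P,E)$ lifts canonically to $X^{\sh}$. In suitable coordinates, its groupoid over $X^{\Prism}$ is defined by equations of the form $Fz=[E^p]a(z)$ in Witt vectors $z$. Its groupoid over $X^{\sh}$ consists of the solutions with finitely many nonzero components. These form a union of finite flat schemes, and $\Df$ is their ring of distributions, in analogy with the crystalline differential operators of \cite{Be}. Finally, the fibers of $\pi$ are quotients of divided power spaces, to which the Poincar\'e lemma applies.

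The manuscript of Bhatt--Kanaev--Mathew--Vologodsky--Zhang was not available to us, and it may overlap with the general properties of $\pi$ proved here. We use none of its results.

\subsection*{Outline}
Section~2 treats sheared Witt vectors and a descent statement. Section~3 proves Theorem~\ref{thm:reg}. Section~4 deduces Theorems~\ref{thm:K} and~\ref{thm:cyc}, and Section~5 proves Theorem~\ref{thm:sharp}.

\subsection*{Notations and conventions}
\begin{itemize}
\item Test rings $S$ are $p$-nilpotent $W(k)$-algebras. Sheaves, stacks, surjections and the word ``locally'' refer to the fpqc topology, except that framings exist Zariski locally. For a stack $\mathcal Y$ we put $\D(\mathcal Y)=\varprojlim_{\Spec S\to\mathcal Y}\D(S)$.
\item The components of a Witt vector $x$ are $x_0,x_1,\dots$. We write $[c]$ for the Teichm\"uller lift, and $d^\infty=0$.
\item For $z=(z_1,\dots,z_m)\in W^m$ and $I\in\mathbb N^m$ with $p$-adic expansions $I_i=\sum_lI_{i,l}p^l$, put $z^I=\prod z_{i,l}^{I_{i,l}}$. The variable $z_{i,l}$ has weight $p^l$, so $z^I$ has weight $|I|=\sum I_i$. The $i$-th standard basis vector is $\mathbf 1_i$.
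\end{itemize}

\section{Recollections on the sheared prismatization}

\subsection{Sheared Witt vectors}
Let $\hW\subset W$ consist of the Witt vectors whose components are nilpotent and almost all zero. It is an ideal stable under $F$ and $V$, and each of its sections is nilpotent and killed by a power of $F$. Moreover,
\begin{equation}\label{eq:prod}
xy\in\hW\quad\text{if $F^lx=0$ for some $l$ and all components of $y$ are nilpotent.}
\end{equation}
These facts are in \cite[\S2.2]{BMV}. We also use that $F\colon W\to W$ is faithfully flat, and that $z\mapsto\xi=z_0$ identifies $W[F]$ with the divided power hull $\mathbb G_a^\sharp=\Spec\mathbb Z_{(p)}\langle\xi\rangle$ \cite[Variant 3.4.12]{BL1}, \cite[Lemma 3.2.6]{Dr1}. This identification respects weights.

All flatness statements in the paper come from the following lemma.

\begin{lemma}\label{lem:flat}
Let $J_0\subset S$ be a nilpotent ideal containing $p$. For $1\le i\le m$ and $l\ge0$, let $r_{i,l}\in J_0S[z]$ be polynomials in the components of $z\in W^m$, with $r_{i,l}=0$ for $l\ge l_0$. Define $Z\subset W_S^m$ by the equations $(Fz_i)_l=r_{i,l}$, and put $Z^{\sh}=Z\cap\hW^m$.
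\begin{enumerate}
\item $\mathcal O(Z)$ is a free $S$-module on the $z^I$, $I\in\mathbb N^m$, and each $z_{i,l}$ is nilpotent in it.
\item Let $Z_j\subset Z$ be defined by $z_{i,l}=0$ for all $i$ and all $l\ge j$. Then $Z^{\sh}=\bigcup_jZ_j$. For large $j$, the module $\mathcal O(Z_j)$ is free on the $z^I$ with all $I_i<p^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Map a polynomial ring $S[t]$ to $S[z]$ by $t_{i,l}\mapsto(Fz_i)_l-r_{i,l}$. Modulo $J_0$ this is $t_{i,l}\mapsto z_{i,l}^p$. Hence $\bigoplus_IS[t]z^I\to S[z]$ is a map of free $S$-modules that is bijective modulo $J_0$. It is therefore bijective, and (1) follows. Nilpotence of the $z_{i,l}$ gives $Z^{\sh}=\bigcup Z_j$.

Now take $j\ge l_0$, set $z_{i,l}=0$ for $l\ge j$, and impose only the equations with $l<j$. The same argument shows that the resulting algebra $C_j$ has the basis stated in (2). It remains to see that $(Fz_i)_l=0$ in $C_j$ for $l\ge j$.

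Fix $i$ and a power $p^c$ that vanishes in $S$. Regard $F_l=(Fz_i)_l$ as an element of $(\mathbb Z/p^c)[z_{i,0},\dots,z_{i,j-1}]$. It is homogeneous of weight $p^{l+1}$. By the argument above, this ring is spanned over $(\mathbb Z/p^c)[F_0,\dots,F_{j-1}]$ by monomials of weight less than $p^j$. So for $l\ge j$, the element $F_l$ lies in the ideal generated by the monomials in $F_0,\dots,F_{j-1}$ of weight at least $p^{j+1}-p^j\ge p^j$. In $C_j$ we have $F_l=0$ for $l_0\le l<j$, and $F_l\in J_0C_j$ for $l<l_0$. Every such monomial therefore lies in $J_0^{p^{j-l_0}}C_j$, which is zero for large $j$.
\end{proof}

Taking the $r_{i,l}$ constant, we recover the known fact that $F\colon\hW\to\hW$ is surjective. Following Drinfeld and Lau (see \cite{Dr2,BMV}), put
\[
Q=W/\hW,\qquad Q^{\mathrm{perf}}=\varprojlim_FQ,\qquad \sW=W\times_QQ^{\mathrm{perf}}.
\]
Then $Q[F]=W[F]/\hW[F]$, the map $\sW\to W$ is surjective, and $F$ is surjective on $\sW$. The kernel of $\sW\to W$ has square zero, because $Q[F^l]$ has square zero for every $l$ by \eqref{eq:prod}. The map $V$ is injective on $Q$. Its cokernel is $\Gbar=\mathbb G_a/\widehat{\mathbb G}_a$, on which $F$ is bijective.

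From now on $\WW$ is either $W$ or $\sW$. If $\hat x$ is a section of $\WW$, then $x$ denotes its image in $W$. Call $\hat e$ \emph{primitive} if $e=[e_0]+V\theta$ with $e_0$ nilpotent and $\theta$ a unit. Reducing modulo nilpotents, one sees that $p$ is primitive, and that $F\hat e$ is primitive if and only if $\hat e$ is. One also sees that $v$ is a unit if $\hat e$ and $\hat ev$ are both primitive.

Part (2) of the next lemma is a variant of the economic models of ring stacks in \cite{Dr2}.

\begin{lemma}\label{lem:model}
Let $\hat e\in\WW(S)$ be primitive, with $e=[e_0]+V\theta$.
\begin{enumerate}
\item The kernel of $e$ on $Q$ is $Q[F]$, and $\WW/(\hat e\WW+\hW)=\Gbar$.
\item Let $\WW=\sW$ and $\hat y\in\sW(S)$. Then $\hat a\mapsto a$ is a bijection
\[
\{\hat a\in\sW : F\hat y=F(\hat e)\hat a\}\longrightarrow\{a\in W : Fy=F(e)a,\ \ y-V(\theta a)\in\hW\}.
\]
\end{enumerate}
\end{lemma}

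\begin{proof}
In $Q$ we have $ec=V(\theta Fc)$. So $e$ has kernel $Q[F]$ and image $VQ$. This proves (1) for $W$.

Let $(e^{(l)})$ be the image of $\hat e\in\sW$ in $Q^{\mathrm{perf}}$. Each $e^{(l)}$ lifts locally to a primitive Witt vector. If $\hat e$ kills $(c^{(l)})\in Q^{\mathrm{perf}}$, then $c^{(l)}=Fc^{(l+1)}=0$. Thus $\hat e$ is injective on $Q^{\mathrm{perf}}$. Suppose next that $(y^{(l)})\in Q^{\mathrm{perf}}$ has $y^{(0)}\in VQ$. Then all $y^{(l)}$ lie in $VQ$. Locally $y^{(l+1)}=e^{(l+1)}c'$, and $c^{(l)}=Fc'$ does not depend on the choice of $c'$. We have $y^{(l)}=e^{(l)}c^{(l)}$, and the same independence gives $Fc^{(l+1)}=c^{(l)}$. Hence $\hat eQ^{\mathrm{perf}}$ is the preimage of $VQ$, which proves (1) for $\sW$.

In $Q^{\mathrm{perf}}$, the equation in (2) reads $\hat y=\hat e\,F^{-1}\hat a$. It is solvable exactly when $y\in VQ$, and the solution is then unique. The image $\bar a\in Q$ of the solution is characterized by $y=V(\theta\bar a)$. Now (2) follows from the definition of $\sW$ as a fiber product.
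\end{proof}

\subsection{The two prismatizations}
For primitive $w\in\WW(S)$, let $\mathcal R_w$ be the sheaf of $1$-truncated animated rings $\WW/^{\mathbb L}w$. By Lemma~\ref{lem:model}(1), the map $\pi_0\mathcal R_w\to\Gbar$ is surjective with nil kernel. The $\delta$-map $W(k)\to W$ lifts to $\sW$, since Frobenius is bijective on $W(k)$. We make $\mathcal R_w$ a $W(k)$-algebra through $W(k)\to\WW\xrightarrow{F}\WW$.

\begin{definition}\label{def:sh}
Let $X=\Spf(R)$ be a $p$-adic formal scheme over $W(k)$. Consider pairs $(w,\eta)$, where $w\in\WW(S)$ is primitive and $\eta\colon R\to\mathcal R_w(S)$ is a map of animated $W(k)$-algebras. An isomorphism $(w',\eta')\to(w,\eta)$ consists of a unit $v$ with $w'=wv$, which identifies $\mathcal R_{w'}$ with $\mathcal R_w$, and a homotopy between $\eta'$ and $\eta$. The associated stack is $X^{\Prism}$ for $\WW=W$, and $X^{\sh}$ for $\WW=\sW$. The equation $w_0^n=0$ defines $X_n^{\Prism}$ and $X_n^{\sh}$. Open subschemes of $X$ give open substacks, so the definition extends to non-affine $X$ by gluing.
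\end{definition}

For $\WW=W$ this is the stack of \cite{BL2}. Our convention on $W(k)$ only twists its structure map to $\Spf(W(k))$ by an automorphism.

\subsection{Descent along ind-finite covers}
Call a map of stacks \emph{ind-finite flat} if, locally on any $S$-point of the target, its fiber is an increasing union $Z=\bigcup Z_j$ of finite locally free $S$-schemes of positive rank. Such a map is surjective. The module of \emph{distributions} $\varinjlim_j\Hom_S(\mathcal O(Z_j),S)$ is flat, independent of the $Z_j$, and compatible with base change. By descent it is defined at every $S$-point.

Let $B$ be a ring that is complete for a possibly empty regular sequence $t_1,\dots,t_c$. Let $\rho\colon\Spf(B)\to\mathcal Y$ be ind-finite flat. An arrow $g\colon\rho(s')\to\rho(s)$ of the groupoid $\mathcal G=\Spf(B)\times_{\mathcal Y}\Spf(B)$ has two ends, $\sigma(g)=s$ and $\tau(g)=s'$. Assume that $\sigma^*t_i$ and $\tau^*t_i$ differ by a unit for each $i$. Let $\Df_\rho$ be the inverse limit over $l$ of the distributions along $\sigma$ modulo $(t_1^l,\dots,t_c^l)$. It is a ring containing $B$ under convolution:
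\begin{equation}\label{eq:conv}
(D*f)(g)=D_{\tau(g)}\big(g'\mapsto f(gg')\big),\qquad (D_1D_2)(f)=D_1(D_2*f).
\end{equation}
Here $D_{\tau(g)}$ is the base change of $D$ along $\tau(g)$. For $t\in B$ we have $(Dt)(f)=D(\tau^*(t)f)$. In particular $t_i\Df_\rho=\Df_\rho t_i$.

\begin{proposition}\label{prop:descent}
The functor $\rho^*$ lifts to an equivalence from $\D(\mathcal Y)$ to the category $\hD(\Df_\rho)$ of derived $(t_1,\dots,t_c)$-complete complexes of $\Df_\rho$-modules.
\end{proposition}

\begin{proof}
If $f_j\colon Z_j\to\Spec S$ is finite locally free, then $f_j^*$ has the left adjoint $f_{j\natural}N=\Hom_S(\mathcal O(Z_j),S)\otimes^{\mathbb L}_{\mathcal O(Z_j)}N$. Since $\D(\bigcup Z_j)=\varprojlim\D(Z_j)$, pullback to $\bigcup Z_j$ has the left adjoint $N\mapsto\varinjlim_jf_{j\natural}(N|_{Z_j})$. These adjoints commute with base change in $S$. So they glue to a left adjoint $\rho_\natural$ of $\rho^*\colon\D(\mathcal Y)\to\D(\Spf B)=\hD(B)$, which also commutes with base change.

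It follows that $\RHom(\rho_\natural\mathcal O,\rho_\natural\mathcal O)=\rho^*\rho_\natural\mathcal O=\Df_\rho$ is concentrated in degree zero. Under the adjunction, $D\in\Df_\rho$ acts on $M=\rho^*\mathcal E$ by
\[
M\to R\Gamma(\mathcal G,\tau^*M)\simeq R\Gamma(\mathcal G,\sigma^*M)\xrightarrow{D}M.
\]
By the cocycle condition, these operators compose according to \eqref{eq:conv}. Hence $\RHom(\rho_\natural\mathcal O,-)$ lifts $\rho^*$ to a functor $\D(\mathcal Y)\to\hD(\Df_\rho)$.

The ideals $(t_1^l,\dots,t_c^l)\Df_\rho$ are two-sided, so derived completion over $B$ lifts to $\Df_\rho$-modules. The forgetful functor $\hD(\Df_\rho)\to\hD(B)$ is thus conservative, preserves colimits, and has the left adjoint $\Df_\rho\widehat\otimes^{\mathbb L}_B(-)$. The functor $\rho^*$ is also conservative and preserves colimits. The map between the two monads is an isomorphism on the generator $B$, hence everywhere. The Barr--Beck--Lurie theorem \cite[Corollary 4.7.3.16]{HA} concludes.
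\end{proof}

\section{Differential operators on the sheared prismatization}

In this section $X$ is framed.

\subsection{Construction of the chart}
Since $P_1$ is \'etale over $W(k)[T]$, we have the following lifting property.
\begin{itemize}
\item[(L)] A $W(k)$-algebra map from $P_1$ to $\mathbb G_a$, $\WW$ or $\mathcal R_w$ is the same as a map $P_1\to\Gbar$ together with lifts of the images of the $T_i$.
\end{itemize}
Indeed, each of these sheaves is built from $\Gbar$ by nil thickenings and an inverse limit of nilpotent thickenings.

A map from $P/E$ to a $p$-nilpotent animated ring is a map from $P_1$ with a null-homotopy of $E$. So a map $x\colon P_1\to\WW(S)$ that is Frobenius-semilinear over $W(k)$, and has $x(E)$ primitive, defines a point $[x]$ of the prismatization with $w=x(E)$.

\begin{lemma}\label{lem:isom}
Let $(w,\eta)$ be a point, and let $t_i\in\WW(S)$ lift $\eta(T_i)$. An isomorphism $[x]\to(w,\eta)$ can exist only if $x$ and $\eta$ induce the same map $P_1\to\Gbar$. In that case, isomorphisms correspond bijectively to tuples $a\in\WW(S)^m$ with $x(T_i)-t_i=wa_i$.
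\end{lemma}

\begin{proof}
An isomorphism consists of a unit $v$ with $x(E)=wv$ and a homotopy $H$ between the two maps $P_1\to\mathcal R_w$. The only condition is that $H$ carries the null-homotopy $v$ of $x(E)$ to the given null-homotopy of $\eta(E)$. For any $H$, this condition defines a unique $v$ with $x(E)=wv$. It is a unit because $x(E)$ and $w$ are primitive. By (L), giving $H$ amounts to giving $a$.
\end{proof}

If $(w,\eta)$ is itself of the form $[x]$, we can be more explicit. An isomorphism $[x']\to[x]$ gives an additive map $H\colon P_1\to\WW(S)$ that kills $W(k)$ and satisfies
\begin{equation}\label{eq:H}
x'(f)-x(f)=x(E)H(f),\qquad H(f_1f_2)=x'(f_1)H(f_2)+x(f_2)H(f_1).
\end{equation}
We have $a_i=H(T_i)$ and $v=1+H(E)$. The composite of $a'\colon[x'']\to[x']$ and $a\colon[x']\to[x]$ is $a+va'$.

\begin{construction}
Let $s\in\Spf(P)(S)$, and let $\tilde s\colon P\to W(S)$ be its lift to a $\delta$-map. The first two components of $\tilde s(f)$ are $s(f)$ and $s(\delta f)$, so $\tilde s(E)$ is primitive. Put $\rho(s)=[F\tilde s]\in X^{\Prism}(S)$. This is the usual chart of the prism $(P,E)$, precomposed with $\Spf(\varphi)$.

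By (L), the map $\tilde s|_{P_1}$ lifts locally to $\hat s\colon P_1\to\sW$. For two such lifts, Lemmas~\ref{lem:isom} and~\ref{lem:model}(2) give a unique isomorphism between the points $[F\hat s]$ that lies over the identity of $\rho(s)$, namely $a=0$. So these points descend and define $\rho^{\sh}\colon\Spf(P)\to X^{\sh}$ with $\pi\rho^{\sh}=\rho$. The preimage of $X_n^{\sh}$ is $\Spf(P/d^n)$.
\end{construction}

\begin{proposition}\label{prop:chart}
The map $\rho$ is affine and faithfully flat, and $\rho^{\sh}$ is ind-finite flat. Their fibers are locally of the form $Z$ and $Z^{\sh}$ of Lemma~\ref{lem:flat}.
\end{proposition}

\begin{proof}
Let $(w,\eta)$ be an $S$-point of either stack. Locally $w=F\hat e$ with $e=[e_0]+V\theta$, and $\eta(T_i)$ lifts to some $F\hat x_i$. By Lemma~\ref{lem:isom}, the fiber consists of certain pairs $(s',a)$ in which the reduction $P_1\to\Gbar$ of $s'$ is prescribed. By (L), such an $s'$ amounts to an arbitrary tuple of nilpotent elements $\xi_i=s'(T_i)-x_{i,0}$.

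Put $y_i=\tilde s'(T_i)-x_i$. For $\rho$, the condition on $a\in W^m$ is $Fy_i=F(e)a_i$. For $\rho^{\sh}$, Lemma~\ref{lem:model}(2) adds the condition $y_i-V(\theta a_i)\in\hW$. Since $F(e)=[e_0^p]+p\theta$, the first condition can be written
\begin{equation}\label{eq:Z}
Fz_i=[e_0^p]\,a_i,\qquad\text{where } z_i=y_i-V(\theta a_i).
\end{equation}
The map $(s',a)\mapsto z$ is a bijection onto the $z\in W^m$ with all $z_{i,0}$ nilpotent. Its inverse is given by $\xi_i=z_{i,0}$ and $a_i=\theta^{-1}V^{-1}(y_i-z_i)$.

The $l$-th component of $[e_0^p]a_i$ is $e_0^{p^{l+1}}a_{i,l}$, which vanishes for large $l$. Here $a_{i,l}$ is a polynomial in $z_{i,1},\dots,z_{i,l+1}$ over $S[[\xi]]$. Let $J_0=(p,e_0)$, and choose $c$ with $J_0^c=0$. The equations with $l=0$ force $\xi_i^{pc}=0$, and they still do if the power series are truncated modulo the $\xi_i^{pc}$. So truncation does not change the solutions, and Lemma~\ref{lem:flat} applies.
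\end{proof}

Let $G$ and $G^{\sh}\subset G$ be the groupoids of $\rho$ and $\rho^{\sh}$. An arrow $\rho(s')\to\rho(s)$ has coordinates $a$, $v$ and $z$, where we take $x_i=\tilde s(T_i)$ and $e=\tilde s(E)$ in \eqref{eq:Z}. The identity arrow is $z=0$. Through $\sigma$, the ring $C=\mathcal O(G)$ is the $J$-completed free $P$-module on the $z^I$. We have $\tau^*d=v_0d$.

\begin{definition}
Put $\Df=\Df_{\rho^{\sh}}$. By Lemma~\ref{lem:flat},
\[
\Df=\{D\in\Hom_P(C,P) : D(z^I)\to0\}.
\]
It is the completed free $P$-module on the basis $D_I$ dual to the $z^I$. Put $\nabla_i=D_{\mathbf 1_i}$, and let $\psi_i$ be the class of $D_{p^2\mathbf 1_i}$ in $\Df/J\Df$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(2)]
Apply Proposition~\ref{prop:descent} to $\Spf(P/d^n)\to X_n^{\sh}$. Use the sequence $(p)$ if $n<\infty$, and the sequence $(p,d)$ if $n=\infty$.
\end{proof}

We record the composition law in the coordinates $z$. For an arrow $g\colon\rho(s')\to\rho(s)$, write $\tilde s'(E)=[e'_0]+V\theta'$ and put $b=\theta'-\theta v$. The relation $F\tilde s'(E)=F(e)v$ gives
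\begin{equation}\label{eq:pb}
pb=[e_0^p]v-[e_0'^{\,p}].
\end{equation}
Let $g'\colon\rho(s'')\to\rho(s')$ have coordinates $a'$ and $z'$. Since $gg'$ corresponds to $a+va'$, we get
\begin{equation}\label{eq:comp}
z_i(gg')=z_i+z_i'+V(b\,a_i').
\end{equation}

\subsection{The operators on the Hodge--Tate locus modulo $p$}
Over $\bar P$ we have $p=e_0^p=0$. Hence $G_{\bar P}=W[F]^m_{\bar P}$, with ring of functions
\[
\bar C=\bar P[z_{i,l}]/(z_{i,l}^p)=\bar P\langle\xi_1,\dots,\xi_m\rangle.
\]
Comparing weights shows that $z^I$ is an $\mathbb F_p^\times$-multiple of the divided power $\xi^{[I]}$. Let $\epsilon^2=0$, and let $\partial_{i,l}$ be the derivation of $\bar C$ given by the translation $z_i\mapsto z_i+V^l[\epsilon]$. Then $\partial_{i,0}=\partial/\partial\xi_i$, and $\partial_{i,l}$ is an $\mathbb F_p^\times$-multiple of $\partial_{i,0}^{\,p^l}$.

The ideal $VW$ kills $W[F]$, so a Witt vector acts on $W[F]$ through its zeroth component. By \eqref{eq:pb} we have $VFb=0$, and therefore
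\begin{equation}\label{eq:b}
Fb=0,\qquad b\,a_i'=[a'_{i,0}]\,b.
\end{equation}

\begin{lemma}\label{lem:zf}
For $f\in P_1$, put $z_f=\tilde s'(f)-\tilde s(f)-V(\theta H(f))\in W(\bar C)$. Then $z_f=\sum_i[c_i]z_i$ for some $c_i\in\bar C$ with $c_i\equiv\partial f/\partial T_i$ modulo $(\xi_1,\dots,\xi_m)$. Moreover $z_E=[e_0']-[e_0]+Vb$.
\end{lemma}

\begin{proof}
By \eqref{eq:H} we have $Fz_f=0$ and $z_{f_1f_2}=[s'(f_1)]z_{f_2}+[s(f_2)]z_{f_1}$. So $1\otimes f-f\otimes1\mapsto z_f$ defines a linear map from the diagonal ideal $\mathfrak i\subset P_1\otimes_{W(k)}P_1$ to the $\bar C$-module $W[F](\bar C)$. The elements of $1+\mathfrak i$ become units in $\bar C$. After inverting them, $\mathfrak i$ is generated by the $1\otimes T_i-T_i\otimes1$. This gives the first claim. The second follows from $H(E)=v-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(1)]
Modulo $J$, the distribution $\nabla_i$ is the coefficient of $\epsilon$ in evaluation at the arrow with $z'=[\epsilon]\mathbf 1_i$. Along this arrow $\tau^*f=f+\epsilon\,\partial f/\partial T_i$, which gives the commutation rule.

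Let $\mathfrak n=\sqrt J$ and $B=C/\mathfrak nC$. Let $\mathrm{Fil}^jB$ be the span of the $z^I$ with $|I|\ge j$. In $B$ we have $e_0=0$. By Lemma~\ref{lem:zf}, $b_0$ is then the component of index $1$ of $\sum[c_i]z_i$, so $b_0\in\mathrm{Fil}^pB$. For the arrow $z'=[\epsilon]\mathbf 1_i$ we have $a'_{j,0}=\epsilon c_{ij}$ with $c_{ij}\in B$. Now \eqref{eq:comp} and \eqref{eq:b} give
\begin{equation}\label{eq:nabla}
\nabla_i*(-)=\partial_{i,0}+b_0\sum_jc_{ij}\,\partial_{j,1}\quad\text{on }B.
\end{equation}
The first term lowers weights by one, and the second preserves the filtration.

The value $\nabla^I(z^{I'})$ modulo $\mathfrak n$ is the constant term of $\nabla^I*z^{I'}$. When $|I'|\ge|I|$, it therefore equals the constant term of $(\partial/\partial\xi)^Iz^{I'}$. Consequently
\begin{equation}\label{eq:tri}
\nabla^I\in\mathbb F_p^\times D_I+\sum_{|I'|<|I|}(P/\mathfrak n)D_{I'}\quad\text{in }\Df/\mathfrak n\Df.
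\end{equation}
So the $\nabla^I$ form a basis of $\Df/\mathfrak n\Df$. Since $\mathfrak n$ is nilpotent modulo $J^l$, they form a basis of the free module $\Df/J^l\Df$ for every $l$.
\end{proof}

\begin{lemma}\label{lem:psi}
Over $\bar P[\epsilon]$, let $g_i$ be the automorphism of $\rho(s)$ with $z=V^2[\epsilon]\mathbf 1_i$. Composition with $g_i$, on either side, is translation of $z$ by $V^2[\epsilon]\mathbf 1_i$. The $\psi_i$ are central in $\Df/J\Df$, and $\Df$ is Noetherian.
\end{lemma}

\begin{proof}
We check that $[a'_{j,0}]b=0$ in \eqref{eq:comp}. If $g'=g_i$, then $a'\in(VW)^m$, so $a'_{j,0}=0$. If $g=g_i$, then $b\in VW$ by Lemma~\ref{lem:zf}. Also $a_{j,0}'^{\,p}=0$, because $a'_{j,0}$ lies in the ideal generated by the components of $z'$. Hence $[a'_{j,0}]b=0$ again.

Since $\psi_i$ is the coefficient of $\epsilon$ in evaluation at $g_i$, we get $D\psi_i=D\circ\partial_{i,2}=\psi_iD$ for all $D$. In particular $D_I\psi_i\in\mathbb F_p^\times D_{I+p^2\mathbf 1_i}$. The $p$-th powers in $\bar P$ are central too, since $\tau^*f^p=f^p$ in $\bar C$. So $\Df/J\Df$ is a finite module over a central Noetherian subring.

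A ring that is complete for a normal nonzerodivisor, with Noetherian quotient, is Noetherian, because its associated graded ring is a skew polynomial ring over the quotient. Apply this to $d\in\Df/p$, and then to $p\in\Df$.
\end{proof}

\subsection{Comparison with prismatic crystals}

\begin{proposition}\label{prop:fiber}
The map $\kappa(g)=z(g)\bmod\hW^m$ is a homomorphism $G\to Q[F]^m$ with kernel $G^{\sh}$. For $s\in\Spf(P)(S)$, it identifies the fiber of $\pi$ over $\rho(s)$ with $Q[F]_S^m$.
\end{proposition}

\begin{proof}
By \eqref{eq:Z} we have $Fz_i\in\hW$, so $\kappa$ takes values in $Q[F]^m$. By \eqref{eq:pb} we have $pb\in\hW$. Lemma~\ref{lem:model}(1), applied to $p$, gives $Fb\in\hW$. Thus a power of $F$ kills $b$. The components of $a'$ are nilpotent, since $g'$ is the identity modulo nilpotents. So $ba'_i\in\hW$ by \eqref{eq:prod}, and \eqref{eq:comp} shows that $\kappa$ is a homomorphism. Its kernel is $G^{\sh}$ by Proposition~\ref{prop:chart}.

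As $\rho^{\sh}$ is surjective, the fiber of $\pi$ is the quotient of $Z=\sigma^{-1}(s)\subset G$ by the free right action of $G^{\sh}$. So $\kappa$ embeds it in $Q[F]^m_S$. A section of $Q[F]^m$ lifts locally to some $z^\circ\in W[F]^m$. Substituting $z=z^\circ+z^\bullet$ in \eqref{eq:Z} gives a system for $z^\bullet$ of the type in Lemma~\ref{lem:flat}. Locally it has a solution in $\hW^m$, so the embedding is surjective.
\end{proof}

Now apply Proposition~\ref{prop:descent} to the $\hW[F]^m$-torsor $W[F]_S^m\to Q[F]_S^m$. The distributions on $\hW[F]^m$ form the polynomial ring $S[\partial_1,\dots,\partial_m]$, where $\partial_i=\partial/\partial\xi_i$. Hence
\[
\D(Q[F]^m_S)\simeq\D(\mathcal A_S),\qquad\mathcal A_S=S\langle\xi_1,\dots,\xi_m\rangle[\partial_1,\dots,\partial_m].
\]

\begin{lemma}\label{lem:poincare}
Pullback $\D(S)\to\D(Q[F]^m_S)$ is fully faithful. Its image consists of the $N\in\D(\mathcal A_S)$ such that each $\partial_i$ is locally nilpotent on $H^*(N)$. This condition can be checked after derived reduction modulo a nilpotent ideal of $S$.
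\end{lemma}

\begin{proof}
The pullback is $M\mapsto S\langle\xi\rangle\otimes_SM$. Since $S\langle\xi\rangle=\mathcal A_S\otimes^{\mathbb L}_{S[\partial]}S$, its right adjoint is the Koszul complex on $\partial_1,\dots,\partial_m$. The unit is an isomorphism by the divided power Poincar\'e lemma.

Objects in the image are locally nilpotent. Conversely, let $N$ be locally nilpotent. The cone of the counit at $N$ is locally nilpotent and has zero Koszul complex, so it is zero. Finally, local nilpotence means that $N\otimes_{S[\partial_i]}S[\partial_i^{\pm1}]=0$ for each $i$. The vanishing of a complex of $S$-modules can be checked modulo a nilpotent ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(3)]
By descent, $\pi^*$ is a limit of pullback functors along the fibers of $\pi$ over points of $X_n^{\Prism}$ of the form $\rho(s)$. Each of these is fully faithful by Proposition~\ref{prop:fiber} and Lemma~\ref{lem:poincare}. So $\pi^*$ is fully faithful, and $\mathcal E$ lies in its image exactly when its restriction to each fiber is locally nilpotent. By the last part of Lemma~\ref{lem:poincare}, it is enough to test the fiber over $S=\bar P$.

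Let $M=\beta_n(\mathcal E)$. Over $\bar P$, the map $\kappa$ is the quotient map $W[F]^m\to Q[F]^m$. The $\mathcal A_{\bar P}$-module in question is therefore $N=\bar C\otimes_{\tau^*,\bar P}\bar M$. Up to a unit, $\partial_i^{p^2}$ is the operator given by translation by $V^2[\epsilon]\mathbf 1_i$. By Lemma~\ref{lem:psi}, this translation is composition with $g_i$. So the operator is
\[
\partial_{i,2}\otimes1+1\otimes\psi_i.
\]
The two summands commute, and the first is locally nilpotent. The map $\tau^*\colon\bar P\to\bar C$ is faithfully flat, because inversion in $G$ exchanges $\sigma$ and $\tau$. Hence $\partial_i$ is locally nilpotent on $H^*(N)$ if and only if $\psi_i$ is locally nilpotent on $H^*(\bar M)$.
\end{proof}

\section{Rings of integers and comparison with the $q$-prism}

\subsection{Arbitrary $p$-adic fields}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Notation~\ref{not:K} gives a framing with $m=1$ and $P_1=W(k)[u]$, so Theorem~\ref{thm:reg} applies. We have $\beta_n(\mathcal O)=P/d^n$, and $\nabla$ kills $1$. By Theorem~\ref{thm:reg}(1), this module is resolved by right multiplication by $\nabla$ on $\Df/d^n$. This gives the formula for $R\Gamma$.

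It remains to make the condition on $\psi=\psi_1$ explicit. The ring $\Df/J\Df$ is $\bar P[\nabla]$ with $\nabla u-u\nabla=1$. The centralizer of $u$ in it is the commutative ring $\bar P[\nabla^p]$. This ring contains $\psi$, and $u$ is nilpotent in it. Write $\psi\equiv\chi(\nabla^p)$ modulo $u$, with $\chi$ a polynomial over $k$. Then $\psi$ is locally nilpotent on a module if and only if $\chi(\nabla^p)$ is. By \eqref{eq:tri}, $\chi$ has degree $p$.

Suppose $K$ is ramified, so that $dE/du\in\mathfrak n=(p,u)$. In $B=C/\mathfrak nC$, Lemma~\ref{lem:zf} gives $z_E=[c]z$ with $c\in\xi B$. Since $c^p=0$, we get $z_E=[c\xi]$, and thus $b=0$. By \eqref{eq:nabla}, $\nabla$ acts on $B$ as $\partial/\partial\xi$. Hence $\psi$ is a unit multiple of $\nabla^{p^2}$ modulo $\mathfrak n\Df$, as required. This paragraph does not use the choice of $\varphi$.

Suppose $K$ is unramified. Then $v=1+a$ and $\theta_0=\delta(u)=-1$. On the arrow $z=[\epsilon]$, the component of index $1$ of $y=\tilde s'(u)-\tilde s(u)$ is $u^{p-1}\epsilon$. So $v_0=1-u^{p-1}\epsilon$. The $j$-th power of the Hodge--Tate ideal corresponds to the $\Df$-module $d^jP$. As $\tau^*d=v_0d$, the operator $\nabla$ acts on its reduction $d^jP/d^jJ\simeq k[u]/u^p$ by $\frac{d}{du}-ju^{p-1}$. The $p$-th power of this operator is multiplication by $j$. These modules come from $X^{\Prism}$, so $\chi(j)=0$ for all $j\in\mathbb F_p$. Hence $\chi(\nabla^p)$ is a unit multiple of $\nabla^{p^2}-\nabla^p$.
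\end{proof}

\subsection{Twisted derivations}
Let $X$ be framed, and suppose $\sqrt J=(p,u)$ for some $u\in P$. Put $J'=(p,u^p)\supset J$. The ideal $J'\Df$ is two-sided, since $u^p$ is central modulo $J$.

\begin{proposition}\label{prop:ore}
Let $\gamma$ be a $W(k)$-linear $\delta$-automorphism of $P$ that is the identity modulo $E$ and fixes $T_j$ for $j\ne i$. Write $f=\gamma(T_i)-T_i=E\lambda$. Assume that $\lambda$ is a nonzerodivisor, that $\delta(\lambda)\in\lambda P$, and that $f$ and $E^{p-1}\delta(\lambda)/\lambda$ lie in $J'$. Then $\gamma$ defines an element of $\Df$ of the form $1+f\partial$, where
\[
\partial\equiv\nabla_i\pmod{J'\Df},\qquad\partial c=\gamma(c)\partial+\frac{\gamma(c)-c}{f}\quad(c\in P).
\]
\end{proposition}

\begin{proof}
For $s'=s\gamma$ we have $y_i=e\,\tilde s(\lambda)$, and $y_j=0$ for $j\ne i$. So $a=F\tilde s(\lambda)\mathbf 1_i$ defines an arrow $\rho(s\gamma)\to\rho(s)$. Its coordinate $z=[s(E)]\tilde s(\lambda)\mathbf 1_i$ lies in $\hW^m$. Evaluation at this arrow is a distribution $\gamma\in\Df$, and $\gamma c=\gamma(c)\gamma$.

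Since $\lambda P$ is a $\delta$-ideal, we have $z_{i,l}\in E^{p^l}\lambda P$ on this arrow, with $z_{i,0}=f$ and $z_{i,1}=E^p\delta(\lambda)$. For $I\ne0$ it follows that $\gamma(z^I)\in fE^{|I|-1}P$. Thus $\partial=(\gamma-1)/f$ lies in $\Df$. It satisfies the stated relation because $\Df$ has no $f$-torsion.

We have $\partial(1)=0$ and $\partial(z_{i,0})=1$. The other values of $\partial$ on the basis lie in $J'$. Indeed, $\partial(z_{i,1})=E^{p-1}\delta(\lambda)/\lambda$, and $\partial(z_{i,l})\in E^pP$ for $l\ge2$. On a monomial with at least two factors the value lies in $fP$, and on a monomial involving $z_j$ with $j\neq i$ it is zero.
\end{proof}

In this situation we may replace $\nabla_i$ by $\partial$ in the monomial basis of Theorem~\ref{thm:reg}(1), since the monomials do not change modulo $J'\Df$. If $m=1$, then $\Df$ is the $J$-adic completion of the Ore extension $P[\partial]$. The two rings have the same complete modules, since they define the same monad on $\hD(P)$; the same holds modulo $d^n$. Moreover, any $\Df/J\Df$-module has a finite filtration whose graded pieces are killed by $J'$. So we may also replace $\nabla$ by $\partial$ in the nilpotence conditions.

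\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
(1) Use the framing $P=A$, $T_1=q$, $\varphi(q)=q^p$, and put $u=q-1$. For $\gamma(q)=q^{1+p^{\alpha+1}}$ we have $\lambda=q(q^{p^\alpha}-1)$ and $f=q(q^{p^{\alpha+1}}-1)\in J'$. Since $\lambda$ divides $\varphi(\lambda)$ and $A/\lambda$ has no $p$-torsion, we have $\delta(\lambda)\in\lambda A$. The field is ramified, so $E\in(p,u^2)$ and $E^{p-1}\in J'$. Now apply Proposition~\ref{prop:ore}, Theorem~\ref{thm:reg}, and the ramified case of the preceding proof.

(3) Use the framing of Notation~\ref{not:K}, so that $E=u$ and $\varphi(u)=u^2-2$. The automorphism $\gamma(u)=u^3-3u$ commutes with $\varphi$, as both are Chebyshev polynomials. Here $\lambda=u^2-4$ and $\varphi(\lambda)=u^2\lambda$, so $\delta(\lambda)=2\lambda$. Both $f=u^3-4u$ and $E\delta(\lambda)/\lambda=2u$ lie in $J'=(2,u^2)$. Apply Proposition~\ref{prop:ore} and Theorem~\ref{thm:K}.

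(2) Return to the framing in (1). The group $\mu_p$ acts on $\Spf(A)$ by $q\mapsto\zeta q$, and $\Spf(\varphi)$ is a torsor for this action. Since $\rho$ factors through $\Spf(\varphi)$, the group $\mu_p$ acts on $G$ over $X^{\Prism}$ by $(s,s',a)\mapsto(\zeta s,\zeta s',a)$. This action is conjugation by the arrows $(s,\zeta s,0)$, which have $z=([\zeta]-1)[s(q)]$. By Proposition~\ref{prop:fiber}, it changes $\kappa$ by
\[
([\zeta]-1)\big([s'(q)]-[s(q)]\big).
\]
This product lies in $\hW$ by \eqref{eq:prod}. So the action preserves $G^{\sh}$. It induces an action on $X^{\sh}=[\Spf(A)/G^{\sh}]$ over $X^{\Prism}$ for which $\rho^{\sh}$ is equivariant.

The quotient map $\Spf(\varphi(A))\to[X^{\sh}/\mu_p]$ lifts the $q$-prism chart, once $\varphi(A)$ is identified with $A$. Its pullback to $X^{\sh}$ is $\rho^{\sh}$. Hence it is ind-finite flat, with ring of distributions $\Df^{\mu_p}$.

The action of $\mu_p$ is a $\mathbb Z/p$-grading of $\Df$ in which $q$ has degree $1$. The arrow defining $\gamma$ is invariant, because $\zeta^{1+p^{\alpha+1}}=\zeta$ and $F\tilde s(\lambda)$ is unchanged by $s\mapsto\zeta s$. So $\gamma$ has degree $0$, and $\partial$ has degree $-1$. Therefore $\Df^{\mu_p}$ is the completed free $\varphi(A)$-module on the $q^i\partial^i$, or equivalently on the powers of
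\[
q^{1-p}\partial=\frac{\gamma-1}{\varphi\big(q(q^{p^\alpha}-1)\big)}.
\]
Thus $\varphi$, together with $\partial_L\mapsto q^{1-p}\partial$, identifies the completion of $\mathscr L$ with $\Df^{\mu_p}$. It sends $E$ to $d$, and Proposition~\ref{prop:descent} concludes.
\end{proof}

\begin{remark}
Suppose $p>2$ or $\alpha>0$, and let $X$ be affine and $p$-completely \'etale over $W(k)[\zeta_{p^{\alpha+1}}]\langle T_2,\dots,T_m\rangle$. Frame it with $T_1=q$ and $\varphi(T_i)=T_i^p$. Proposition~\ref{prop:ore} applies to each automorphism $\gamma_i\colon T_i\mapsto q^{p^{\alpha+1}}T_i$, with $\lambda=(q^{p^\alpha}-1)T_i$. So $\Df$ is the completed free $P$-module on the ordered monomials in the $q$-derivatives $(\gamma_i-1)/((q^{p^{\alpha+1}}-1)T_i)$. This gives a version without nilpotence of Liu's theorem for smooth formal schemes.
\end{remark}

\section{Locally complete intersection case}

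We use twice the following consequence of the sum and product rules for $\delta$. If $\mathfrak m$ is an ideal containing $p$, then $\delta$ induces an additive map on $\mathfrak m$ with values modulo $\mathfrak m$, and $\delta(\mathfrak m^2)\subset\mathfrak m$.

\begin{lemma}\label{lem:frame}
Let $X$ be the $p$-adic completion of a flat $W(k)$-scheme of finite type. If $X$ is regular at a closed point, then a neighborhood of that point has a framing.
\end{lemma}

\begin{proof}
Embed the scheme locally in an affine space, with positive codimension. Near the point, its ideal is generated by part of a regular system of parameters. All but at most one of these generators stay independent in the cotangent space of the special fiber. Since $k$ is perfect, the scheme is therefore locally $\Spec(P_1/E)$, with $P_1$ \'etale over $W(k)[T]$. Here $E\notin\mathfrak m^2$, where $\mathfrak m\subset P_1$ is the ideal of the point.

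The values $\delta(T_i)$ can be prescribed freely on the $p$-adic completion of $P_1$. Adding $c_i$ to $\delta(T_i)$ changes $\delta(E)$ by $\sum c_i(\partial E/\partial T_i)^p$ modulo $p$. So we can make $\delta(E)$ invertible at $\mathfrak m$ if some $\partial E/\partial T_i$ is. Otherwise $E\in pc+\mathfrak m^2$ with $c\notin\mathfrak m$, and then $\delta(E)\equiv c^p$ modulo $\mathfrak m$. In both cases we obtain a framing after localizing $P_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Full faithfulness can be checked on a basis of open subschemes. So the regular case follows from Lemma~\ref{lem:frame} and Theorem~\ref{thm:reg}(3).

Let $y$ be a singular closed point. We construct a nonzero object on a neighborhood of $y$ that vanishes away from $y$ and is killed by $\pi^*$. It then extends by zero to $Y^{\Prism}$. The construction uses the failure of residue fields to detect modules over truncated polynomial rings in infinitely many variables; compare \cite{DP}.

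Embed a neighborhood of $y$ in an affine space. Choose a regular sequence of equations such that some are independent in the cotangent space at $y$ and the others vanish in it. The former define a regular formal scheme $X$, which we may assume framed. Then $Y$ is cut out in $X$ by a regular sequence $h_1,\dots,h_r\in\mathfrak m^2$. Here $\mathfrak m\subset P_1$ is the ideal of $y$, and $r\ge1$.

Put $U=Y^{\Prism}\times_{X^{\Prism}}\Spf(P)$. The map $\rho_Y\colon U\to Y^{\Prism}$ is affine and faithfully flat. A point of $U$ is a point $s$ together with Witt vectors $\nu_j$ such that $F\tilde s(h_j)=F(e)\nu_j$. Put $\omega_j=\tilde s(h_j)-V(\theta\nu_j)$. By Lemma~\ref{lem:model}(2), the corresponding cover $U^{\sh}$ of $Y^{\sh}$ is the locus in $U$ where all $\omega_j\in\hW$. It is an increasing union of Noetherian affine schemes. On the other hand, the fiber of $U$ over the point $y$ of $\Spf(P)$ is the spectrum of
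\[
k(y)[\omega_{j,l} : 1\le j\le r,\ l\ge1]/(\omega_{j,l}^p).
\]

Let $L$ be the flat $\mathcal O_U$-module
\[
L=\varinjlim\Big(\mathcal O_U\xrightarrow{\omega_{1,1}^{p-1}}\mathcal O_U\xrightarrow{\omega_{1,2}^{p-1}}\mathcal O_U\xrightarrow{\omega_{1,3}^{p-1}}\cdots\Big),
\]
and let $\mathcal K$ be the Koszul complex on generators of $\mathfrak m$. On the fiber over $y$, no finite composite of the transition maps is zero, and $\mathcal K$ has zero differentials. So $L\otimes\mathcal K\ne0$, and hence $\mathcal F=\rho_{Y*}(L\otimes\mathcal K)\ne0$. Clearly $\mathcal F$ vanishes away from $y$.

A complex over a Noetherian ring is zero if its derived fibers at all residue fields are zero \cite{Ne}. To prove $\pi^*\mathcal F=0$, it therefore suffices to show that $\mathcal F$ has zero fiber at each point $(s,\nu)$ of $U$ that lies over $y$ and has values in a field $k'$. By base change, this fiber is the cohomology of the pullback of $L\otimes\mathcal K$ to
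\[
Z=\Spec(k')\times_{Y^{\Prism}}U=\Spec(k')\times_{X^{\Prism}}\Spf(P)=W[F]_{k'}^m.
\]
The projection $Z\to U$ sends an arrow $\rho(s')\to\rho(s)$ to $(s',\nu')$, where $v\nu'_j=\nu_j+H(h_j)$. We have $\omega_1=0$, since $F\omega_1=0$ over the field $k'$. Using $\theta'=\theta v+b$ and $Fb=0$, we find on $Z$ that
\[
\omega_1'=z_{h_1}-V\big([\nu'_{1,0}]\,b\big).
\]

As $h_1\in\mathfrak m^2$, its partial derivatives vanish at $y$. So Lemma~\ref{lem:zf} writes $z_{h_1}$ as $\sum[c_i]z_i$ with all $c_i$ nilpotent, and $z_{h_1}\in\hW$. Modulo nilpotents, $\nu'_{1,0}$ equals $\nu_{1,0}=\theta_0^{-1}s(\delta h_1)$. This is zero because $\delta(\mathfrak m^2)\subset\mathfrak mP$. Hence $\omega_1'\in\hW$. Almost all transition maps of $L$ therefore vanish on $Z$, and $L$ pulls back to zero.
\end{proof}

\begin{thebibliography}{GLQ2}

\bibitem[AHL]{AHL} J.~Ansch\"utz, B.~Heuer and A.-C.~Le Bras, \emph{v-vector bundles on $p$-adic fields and Sen theory via the Hodge--Tate stack}, arXiv:2211.08470.

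\bibitem[Be]{Be} P.~Berthelot, \emph{$\mathscr D$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. \textbf{29} (1996), 185--272.

\bibitem[Bh]{Bh} B.~Bhatt, \emph{Non-abelian $p$-adic Hodge theory and stacks}, arXiv:2611.13877.

\bibitem[BL1]{BL1} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BL2]{BL2} B.~Bhatt and J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.

\bibitem[BMV]{BMV} B.~Bhatt, A.~Mathew and V.~Vologodsky, \emph{Sheared Witt vectors}, arXiv:2607.01178.

\bibitem[Dr1]{Dr1} V.~Drinfeld, \emph{Prismatization}, arXiv:2005.04746.

\bibitem[Dr2]{Dr2} V.~Drinfeld, \emph{Ring stacks conjecturally related to the stacks $BT_n^{G,\mu}$}, arXiv:2510.04958.

\bibitem[DP]{DP} W.~G.~Dwyer and J.~H.~Palmieri, \emph{The Bousfield lattice for truncated polynomial algebras}, Homology Homotopy Appl. \textbf{10} (2008), 413--436.

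\bibitem[GLQ1]{GLQ1} M.~Gros, B.~Le Stum and A.~Quir\'os, \emph{Cartier transform and prismatic crystals}, arXiv:2203.09897.

\bibitem[GLQ2]{GLQ2} M.~Gros, B.~Le Stum and A.~Quir\'os, \emph{Absolute calculus and prismatic crystals on cyclotomic rings}, arXiv:2310.13790.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Liu]{Liu} Z.~Liu, \emph{A stacky approach to prismatic crystals via $q$-prism charts}, arXiv:2504.07005.

\bibitem[Ne]{Ne} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem[Sch]{Sch} P.~Scholze, \emph{Canonical $q$-deformations in arithmetic geometry}, Ann. Fac. Sci. Toulouse Math. \textbf{26} (2017), 1163--1192.

\bibitem[Ts]{Ts} T.~Tsuji, \emph{Prismatic crystals and $q$-Higgs fields}, arXiv:2403.11676.

\end{thebibliography}

\end{document}
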